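\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\Iso}{\mathrm{Iso}\,\cC^m}

\title{An inductive proof of the codimension formulae for intersections in Cantor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Donoven and Falconer on the dimensions of $E\cap\sigma(F)$, where $E$ and $F$ are Borel subsets of an $m$-ary Cantor space and $\sigma$ is a random isometry. The two upper bounds follow from one first moment estimate. For the lower bound we show, by induction on the level of the cylinders, that the expected Hausdorff content of the intersection of compact sets is at least a constant times the product of their contents. This replaces the Frostman measures, martingales, second moment estimates and energy integrals of the original proof.
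\end{abstract}

\section{Introduction}

Two subsets of an $n$-dimensional space, placed in general position, are expected to meet, if at all, in a set of dimension
\[
\max\{\dim E+\dim F-n,\,0\}.
\]
For fractal subsets of $\mathbb{R}^n$, results of this kind go back to Mattila \cite{Mat} and Kahane \cite{Kah}. Donoven and Falconer \cite{DF} proved their counterparts for isometries of Cantor spaces, and the purpose of this paper is to give a simpler proof of their theorem.

Fix an integer $m\geq 2$ and a number $0<r<1$. The $m$-{\it ary Cantor space} is $\cC^m=\{1,\ldots,m\}^{\mathbb{N}}$, with distinct sequences at distance $r^k$ when their longest common prefix has length $k$. Its Hausdorff and box-counting dimensions both equal
\[
D=-\log m/\log r,\qquad\text{so that}\quad r^D=1/m.
\]
Throughout, $\sigma$ is chosen from the isometry group $\Iso$ according to the invariant probability measure $\bP$, which is described below. We write $\dim_H$ and $\ubd$ for Hausdorff and upper box-counting dimension, and give the empty set dimension $0$.

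\begin{thm}[Donoven and Falconer]\label{main}
If $E,F\subset\cC^m$ are Borel sets, then
\begin{itemize}
\item[$(i)$] $\ubd(E\cap\sigma(F))\leq\max\{\ubd E+\ubd F-D,\,0\}$ almost surely;
\item[$(ii)$] $\dim_H(E\cap\sigma(F))\leq\max\{\dim_H E+\ubd F-D,\,0\}$ almost surely;
\item[$(iii)$] $\operatorname{ess\,sup}_{\sigma}\dim_H(E\cap\sigma(F))\geq\max\{\dim_H E+\dim_H F-D,\,0\}$.
\end{itemize}
\end{thm}

For (i) and (ii) we use the covering idea of \cite{DF}, arranged so that one lemma serves for both. The substance of the theorem is (iii). The proof in \cite{DF}, the only one that we know of, builds martingales from Frostman measures on $E$ and $F$, bounds them in $L^2$, assembles their limits into a measure on the intersection and estimates its energy. We instead prove directly that the Hausdorff contents $h_s$ of compact sets satisfy
\[
\bE\,h_s(E\cap\sigma(F))\geq c\,h_\alpha(E)\,h_\beta(F)\qquad(0<s<\alpha+\beta-D).
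\]
If $c$ is small, this inequality reproduces itself on passing from one level of cylinders to the next. The only outside result needed is the classical fact that a Borel set of positive Hausdorff measure has a compact subset of positive measure. That fact is already contained in the form of Frostman's lemma used in \cite{DF}, and is not required when $E$ and $F$ are compact.

The ingredients have precedents. The inequality is similar in form to the integral inequalities for capacities in \cite{Mat}. The recursion \eqref{rec} below is the usual one for minimal cut-set sums on a tree, which Falconer \cite{Fal86,Fal87} applied to random fractals; see also Durand \cite{Dur}. The product with which we compare it is the recursion for the survival probability of percolation on a tree. Percolation was related to dimension by Hawkes \cite{Haw} and Lyons \cite{Lyo90}, and survival probabilities were estimated by induction on the tree by Lyons \cite{Lyo92} and Marchal \cite{Mar}. What we add is the observation that, for a random isometry, the product of two contents can itself serve as the inductive hypothesis.

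Our notation mostly follows \cite{DF}. An {\it interval of level $k$} is the set of sequences with a given prefix of length $k$. Such an interval $I$ is open and compact, and has diameter $d(I)=r^k$. The intervals of level $k$ form the family $U_k$, and those that meet a set $A$ form $U_k(A)$. For $s>0$ the {\it Hausdorff content} of $A$ is
\[
h_s(A)=\inf\Big\{\sum_{I\in\cV}d(I)^s:\ \cV\text{ is a family of intervals covering }A\Big\}.
\]
It lies in $[0,1]$ and is non-increasing in $s$. A set with more than one point lies in an interval of the same diameter, and a cover with a small sum consists of small sets, so $h_s$ has the same null sets as the Hausdorff measure $\cH^s$. By this and the root test, respectively,
\begin{equation}\label{dims}
\begin{split}
\dim_H A&=\inf\{s>0: h_s(A)=0\},\\
\ubd A&=\inf\Big\{s>0:\sum_{k\geq0}|U_k(A)|\,r^{ks}<\infty\Big\}.
\end{split}
\end{equation}

The isometries of $\cC^m$ are the automorphisms of the rooted tree of finite words, so each is specified by a permutation of the children of every vertex. Under $\bP$ these permutations are independent and uniform. Equivalently, for each $k$, all permutations of $U_k$ that isometries can induce are equally likely. In particular, $\sigma^{-1}(I)$ is uniform on $U_k$ for each $I\in U_k$. Separating the root from the $m$ subtrees below it, we may write
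\begin{equation}\label{split}
\sigma(\pi(i)\,x)=i\,\sigma_i(x)\qquad(1\leq i\leq m,\ x\in\cC^m),
\end{equation}
where juxtaposition is concatenation, $\pi$ is a uniform permutation of $\{1,\ldots,m\}$, each $\sigma_i$ has law $\bP$, and $\pi,\sigma_1,\ldots,\sigma_m$ are independent.

\section{Upper Box Dimension: Upper Bound}

Both upper bounds are obtained by covering $E$ with intervals and discarding those that miss $\sigma(F)$. The following lemma estimates what remains.

\begin{lem}\label{thin}
Let $F\subset\cC^m$, $\alpha>0$, $\beta>\ubd F$ and $s\geq\alpha+\beta-D$. If $(I_n)$ is a countable list of intervals, possibly with repetitions, such that $\sum_n d(I_n)^\alpha<\infty$, then almost surely
\[
\sum_{n\,:\,I_n\cap\sigma(F)\neq\emptyset}d(I_n)^s<\infty.
\]
\end{lem}

\begin{proof}
There is a constant $C$ with $|U_k(F)|\leq Cr^{-k\beta}$ for all $k$. Hence, for $I\in U_k$,
\[
\bP\big(I\cap\sigma(F)\neq\emptyset\big)=\bP\big(\sigma^{-1}(I)\in U_k(F)\big)=m^{-k}|U_k(F)|\leq C\,d(I)^{D-\beta}.
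\]
The sum therefore has expectation at most $C\sum_n d(I_n)^{s+D-\beta}\leq C\sum_n d(I_n)^\alpha<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $s>\max\{\ubd E+\ubd F-D,0\}$, and choose $\alpha>\ubd E$ and $\beta>\ubd F$ with $\alpha+\beta-D\leq s$. By \eqref{dims}, Lemma \ref{thin} applies to the list of all intervals that meet $E$. An interval that meets $E\cap\sigma(F)$ is on this list and meets $\sigma(F)$, so almost surely
\[
\sum_{k\geq0}|U_k(E\cap\sigma(F))|\,r^{ks}<\infty,
\]
and then $\ubd(E\cap\sigma(F))\leq s$. Now let $s$ decrease to the stated bound along a sequence.
\end{proof}

\section{Hausdorff Dimension: Upper Bound}

Only the list of intervals needs to be changed.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $s>\max\{\dim_H E+\ubd F-D,0\}$, and choose $\alpha>\dim_H E$ and $\beta>\ubd F$ with $\alpha+\beta-D\leq s$. For each $j\geq1$ take a cover $\cV_j$ of $E$ by intervals with $\sum_{I\in\cV_j}d(I)^\alpha\leq2^{-j}$. Applying Lemma \ref{thin} to all these covers listed together gives, almost surely,
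\[
\sum_{j\geq1}\ \sum_{I\in\cV_j\,:\,I\cap\sigma(F)\neq\emptyset}d(I)^s<\infty.
\]
Every inner sum is at least $h_s(E\cap\sigma(F))$, so this content is $0$ and $\dim_H(E\cap\sigma(F))\leq s$. Again let $s$ decrease to the stated bound along a sequence.
\end{proof}

\section{Hausdorff Dimension: Lower Bound}

For $A\subset\cC^m$ and $1\leq i\leq m$, put $A_i=\{x: ix\in A\}$. A cover of $A$ by intervals either uses the whole space, at cost $1$, or consists of covers of the sets $A_i$, prefixed by $i$ and thereby scaled by $r$. Thus
\begin{equation}\label{rec}
h_s(A)=\min\Big\{1,\ r^s\sum_{i=1}^m h_s(A_i)\Big\}.
\end{equation}
To take expectations, we replace this minimum by a product, which behaves well under independence. The telescoping identity $1-\prod_i(1-t_i)=\sum_i t_i\prod_{j<i}(1-t_j)$ shows that, whenever $0\leq t_1,\ldots,t_m\leq c\leq1$,
\begin{equation}\label{prod}
\min\Big\{1,\ \sum_{i=1}^m t_i\Big\}\ \geq\ 1-\prod_{i=1}^m(1-t_i)\ \geq\ (1-c)^{m-1}\sum_{i=1}^m t_i .
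\end{equation}
The factor $(1-c)^{m-1}$ lost here will be paid for by taking $s$ below the critical exponent.

\begin{prop}\label{key}
Let $0<\alpha,\beta\leq D$ and $0<s<\gamma$, where $\gamma=\alpha+\beta-D$. Define $c\in(0,1)$ by $(1-c)^{m-1}=r^{\gamma-s}$. Then for all compact $E,F\subset\cC^m$,
\begin{equation}\label{content}
\bE\,h_s(E\cap\sigma(F))\geq c\,h_\alpha(E)\,h_\beta(F).
\end{equation}
\end{prop}

\begin{proof}
We first prove \eqref{content} for all pairs $E,F$ that are unions of intervals of level $k$, by induction on $k$. If $k=0$, then either one of the sets is empty, or both are $\cC^m$. In the latter case \eqref{content} holds because $s<\alpha$ gives $h_s(\cC^m)\geq h_\alpha(\cC^m)$.

Let $k\geq1$, so that the $E_i$ and $F_j$ are unions of intervals of level $k-1$. Write $a_i=h_\alpha(E_i)$ and $b_j=h_\beta(F_j)$. By \eqref{split},
\begin{equation}\label{pieces}
(E\cap\sigma(F))_i=E_i\cap\sigma_i(F_{\pi(i)}).
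\end{equation}
Given $\pi$, the random variables $T_i=r^s h_s\big(E_i\cap\sigma_i(F_{\pi(i)})\big)\in[0,1]$ are independent. By the inductive hypothesis, $\bE(T_i\mid\pi)$ is at least $cr^sa_ib_{\pi(i)}$, a number in $[0,c]$. Also $h_s(E\cap\sigma(F))\geq1-\prod_i(1-T_i)$, by \eqref{rec} and the first inequality of \eqref{prod}. Using independence and then the second inequality of \eqref{prod},
\begin{align*}
\bE\big(h_s(E\cap\sigma(F))\mid\pi\big)
&\geq 1-\prod_i\big(1-\bE(T_i\mid\pi)\big)
\ \geq\ 1-\prod_i\big(1-cr^sa_ib_{\pi(i)}\big)\\
&\geq (1-c)^{m-1}cr^s\sum_i a_ib_{\pi(i)}
\ =\ cr^{\gamma}\sum_i a_ib_{\pi(i)}.
\end{align*}
Each $\pi(i)$ is uniform and $r^\gamma/m=r^{\alpha+\beta}$, so averaging over $\pi$ and applying \eqref{rec} to $E$ and $F$ gives
\[
\bE\,h_s(E\cap\sigma(F))\geq c\,\Big(r^\alpha\sum_i a_i\Big)\Big(r^\beta\sum_j b_j\Big)\geq c\,h_\alpha(E)\,h_\beta(F).
\]
This completes the induction.

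Now let $E$ and $F$ be compact, and let $E^{(k)}\supset E$ and $F^{(k)}\supset F$ be the unions of the intervals in $U_k(E)$ and $U_k(F)$. The set $K_k=E^{(k)}\cap\sigma(F^{(k)})$ depends only on the action of $\sigma$ on $U_k$, and we have shown that $\bE\,h_s(K_k)\geq c\,h_\alpha(E)h_\beta(F)$. For each $\sigma$ the compact sets $K_k$ decrease to $E\cap\sigma(F)$. Since intervals are open, any family of intervals that covers $E\cap\sigma(F)$ also covers $K_k$ for large $k$. Hence $h_s(K_k)$ decreases to $h_s(E\cap\sigma(F))$. The latter is therefore measurable in $\sigma$, and \eqref{content} follows by bounded convergence.
\end{proof}

To pass to Borel sets we quote the following standard result, due to Besicovitch \cite{Bes} and Davies \cite{Dav} in Euclidean space and to Howroyd \cite{How} in this generality.

\begin{thm}\label{compact}
Let $A$ be a Borel subset of a complete separable metric space, and let $t>0$. If $\cH^t(A)>0$, then $A$ has a compact subset $K$ with $\cH^t(K)>0$.
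\end{thm}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
As dimensions are non-negative, we may assume that $\dim_H E+\dim_H F>D$, in which case both dimensions lie in $(0,D]$. Let $0<s<\dim_H E+\dim_H F-D$, and choose $0<\alpha<\dim_H E$ and $0<\beta<\dim_H F$ with $s<\alpha+\beta-D$. Theorem \ref{compact} gives compact sets $E'\subset E$ and $F'\subset F$ with $h_\alpha(E')>0$ and $h_\beta(F')>0$. By Proposition \ref{key}, the event $\{h_s(E'\cap\sigma(F'))>0\}$ has positive probability, and on this event $\dim_H(E\cap\sigma(F))\geq s$. The essential supremum is thus at least $s$, for every such $s$.
\end{proof}

Theorem \ref{main} is now proved. Donoven and Falconer also show that the lower bound in (iii) is attained with positive probability when $E$ and $F$ have positive Hausdorff measure in their respective dimensions. This follows from Theorem \ref{compact} and the next proposition, in which the same calculation gives an explicit bound for the probability.

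\begin{prop}
Let $0<\alpha,\beta\leq D$ with $\gamma=\alpha+\beta-D>0$. Then for all compact $E,F\subset\cC^m$,
\[
\bP\big(\dim_H(E\cap\sigma(F))\geq\gamma\big)\geq\big(1-r^{\gamma/(m-1)}\big)\,h_\alpha(E)\,h_\beta(F).
\]
\end{prop}

\begin{proof}
Fix $0<s<\gamma$ and put $p(E,F)=\bP\big(h_s(E\cap\sigma(F))>0\big)$. Let $\kappa$ be the largest number in $[0,1]$ such that $p(E,F)\geq\kappa\,h_\alpha(E)h_\beta(F)$ for all compact $E$ and $F$. Since $h_s\leq1$, Proposition \ref{key} shows that $\kappa>0$. By \eqref{rec}, $h_s(A)>0$ exactly when some $h_s(A_i)>0$. So, with $a_i$ and $b_j$ as before, \eqref{pieces} and \eqref{prod} give
\begin{align*}
p(E,F)&=\bE\Big(1-\prod_i\big(1-p(E_i,F_{\pi(i)})\big)\Big)
\geq(1-\kappa)^{m-1}\kappa\,\bE\sum_i a_ib_{\pi(i)}\\
&\geq(1-\kappa)^{m-1}r^{-\gamma}\,\kappa\,h_\alpha(E)\,h_\beta(F).
\end{align*}
The maximality of $\kappa$ forces $(1-\kappa)^{m-1}\leq r^\gamma$, that is, $\kappa\geq1-r^{\gamma/(m-1)}$. This bound does not depend on $s$, and as $s$ increases to $\gamma$ the events $\{h_s(E\cap\sigma(F))>0\}$ decrease to $\{\dim_H(E\cap\sigma(F))\geq\gamma\}$.
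\end{proof}

\begin{thebibliography}{99}

\bibitem{Bes}
A.~S. Besicovitch.
\newblock On existence of subsets of finite measure of sets of infinite measure.
\newblock {\em Indag. Math.}, 14: 339--344, 1952.

\bibitem{Dav}
R.~O. Davies.
\newblock Subsets of finite measure in analytic sets.
\newblock {\em Indag. Math.}, 14: 488--489, 1952.

\bibitem{DF}
C. Donoven and K. Falconer.
\newblock Codimension formulae for the intersection of fractal subsets of Cantor spaces.
\newblock {\em Proc. Amer. Math. Soc.}, 144: 651--663, 2016. arXiv:1409.8070.

\bibitem{Dur}
A. Durand.
\newblock Random fractals and tree-indexed Markov chains.
\newblock {\em Rev. Mat. Iberoam.}, 25: 1089--1126, 2009.

\bibitem{Fal86}
K.~J. Falconer.
\newblock Random fractals.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 100: 559--582, 1986.

\bibitem{Fal87}
K.~J. Falconer.
\newblock Cut-set sums and tree processes.
\newblock {\em Proc. Amer. Math. Soc.}, 101: 337--346, 1987.

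\bibitem{Haw}
J. Hawkes.
\newblock Trees generated by a simple branching process.
\newblock {\em J. London Math. Soc. (2)}, 24: 373--384, 1981.

\bibitem{How}
J.~D. Howroyd.
\newblock On dimension and on the existence of sets of finite positive Hausdorff measure.
\newblock {\em Proc. London Math. Soc. (3)}, 70: 581--604, 1995.

\bibitem{Kah}
J.-P. Kahane.
\newblock Sur la dimension des intersections.
\newblock In {\em Aspects of Mathematics and its Applications}, pp 419--430. North-Holland, Amsterdam, 1986.

\bibitem{Lyo90}
R. Lyons.
\newblock Random walks and percolation on trees.
\newblock {\em Ann. Probab.}, 18: 931--958, 1990.

\bibitem{Lyo92}
R. Lyons.
\newblock Random walks, capacity and percolation on trees.
\newblock {\em Ann. Probab.}, 20: 2043--2088, 1992.

\bibitem{Mar}
P. Marchal.
\newblock The best bounds in a theorem of Russell Lyons.
\newblock {\em Electron. Commun. Probab.}, 3: 91--94, 1998.

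\bibitem{Mat}
P. Mattila.
\newblock Hausdorff dimension and capacities of intersections of sets in $n$-space.
\newblock {\em Acta Math.}, 152: 77--105, 1984.

\end{thebibliography}
\end{document}
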